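\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Lip}{W^{1,\infty}}
\DeclareMathOperator{\curl}{curl}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Uniform regularity with unbounded Navier friction]{Uniform regularity for the Navier-Stokes equation\\ with unbounded Navier friction:\\ the logarithmic threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masmoudi and Rousset obtained a time of existence and conormal bounds independent of the viscosity $\eps$ for the Navier-Stokes equation with a bounded Navier friction coefficient $\alpha$. We extend this to $|\alpha|=O(\log(1/\eps))$ in any smooth bounded three-dimensional domain. For smooth data, the bounds and the inviscid limit hold on the whole life span of the Euler solution. The logarithm is optimal: above it, two tangential derivatives become unbounded in arbitrarily short time for a fluid started from rest by a fixed smooth force. Without force, we prove such a failure above the square of the logarithm.
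\end{abstract}
\maketitle

\section{Introduction}

This paper is about the system
\begin{equation}\label{NS}
\partial_tu+u\cdot\nabla u+\nabla p=\eps\Delta u+f,\qquad\nabla\cdot u=0,\qquad x\in\Omega,
\end{equation}
supplemented with the Navier condition
\begin{equation}\label{N}
u\cdot n=0,\qquad (Su\,n)_\tau=-\alpha u_\tau,\qquad x\in\partial\Omega.
\end{equation}
Here $n$ is the exterior normal, $Su$ is the symmetric part of $\nabla u$, and the index $\tau$ denotes the tangential part. The domain $\Omega$ is a bounded $\mathcal C^\infty$ domain of $\R^3$. It may also be periodic, that is, a bounded smooth domain of $\R^2\times\T$ or $\T^2\times\R$, where $\T=\R/2\pi\mathbb Z$. The force $f\in\mathcal C^\infty([0,\infty)\times\overline\Omega)$ does not depend on $\eps$ or $\alpha$. As $\eps\to0$, one expects to find the Euler equation
\begin{equation}\label{Euler}
\partial_t\bar u+\bar u\cdot\nabla\bar u+\nabla\bar p=f,\qquad\nabla\cdot\bar u=0,\qquad\bar u\cdot n_{|\partial\Omega}=0.
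\end{equation}

For fixed $\alpha$, convergence in $L^2$ is known \cite{CMR,IP} and the boundary layer has been described \cite{IS,GK}. Masmoudi and Rousset \cite{MR} proved that for $|\alpha|\le1$ strong solutions exist on a time interval independent of $\eps$, with uniform bounds in conormal Sobolev spaces. In the half-space, their assumptions on the data were weakened by Ayd{\i}n and Kukavica \cite{AK} and by Ayd{\i}n \cite{Ay}.

Much less is known when $\alpha$ grows as $\eps\to0$. For $\alpha=\eps^{-\beta}$, convergence of weak solutions in $L^2$ was proved for $\beta<1/2$ in \cite{WWX} and for $\beta<1$ by Paddick \cite{Pa}. Uniform regularity has been obtained in the half-plane for Gevrey or analytic data \cite{TWZ,Ng}. In the other direction, the method of Grenier \cite{Gr} gives instabilities when an unstable boundary layer is put into the initial data \cite{Pa,QR1,QR2}. As far as we know, all the published uniform bounds for data of finite smoothness require $\alpha$ to be bounded. We ask how large $\alpha$ can be.

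The answer is suggested by the formal expansion, written here over a flat wall $z=0$:
\[
u^\eps\approx\bar u(t,y,z)+\alpha\sqrt\eps\,V(t,y,z/\sqrt\eps).
\]
The vorticity in the layer is of size $|\alpha|$, so tangential frequencies of order $\eps^{-1/2}$ may be amplified by $e^{C|\alpha|t}$. Data of finite smoothness are only polynomially small at these frequencies. The two effects balance when $|\alpha|\sim\log(1/\eps)$.

Let $Z_1,\dots,Z_N$ generate the smooth vector fields on $\overline\Omega$ that are tangent to $\partial\Omega$, and let $Z^I$ denote a product of $|I|$ of them. We write
\[
\|g\|_{k,p}=\sum_{|I|\le k}\|Z^Ig\|_{L^p},\qquad\|g\|_k=\|g\|_{k,2},\qquad N_m(u)=\|u\|_m+\|\nabla u\|_{m-2},
\]
and $\|\cdot\|$, $(\cdot,\cdot)$ for the norm and scalar product of $L^2$. A vector field is \emph{admissible} if it is divergence free and tangent to $\partial\Omega$. Solutions of \eqref{NS}, \eqref{N} are understood in the usual variational sense. Those which are Lipschitz in $x$ are unique, and smooth for $t>0$.

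\begin{theorem}\label{main}
Let $m\ge6$ be an integer and $A,R>0$. There exist $T,C>0$ with the following property. Let $u_0$ be admissible with $N_m(u_0)+\|u_0\|_{\Lip}\le R$, and let
\[
\eps\in(0,1],\qquad|\alpha|\le A\log(e/\eps).
\]
Then \eqref{NS}, \eqref{N} has a unique solution $u^\eps\in\mathcal C([0,T],L^2)\cap L^\infty(0,T,\Lip)$ with initial value $u_0$, and
\begin{equation}\label{unif}
\sup_{[0,T]}N_{m-1}(u^\eps)\le C,\qquad\sup_{[0,T]}\|u^\eps\|_{\Lip}\le C(1+|\alpha|).
\end{equation}
\end{theorem}

The factor $1+|\alpha|$ is imposed by \eqref{N}. When $\alpha$ stays bounded, the proof bounds $N_m(u^\eps)$ itself. Our assumptions on $u_0$ are weaker than those of \cite{MR}, where $m\ge7$ and $\|\nabla u_0\|_{m-1}+\|\nabla u_0\|_{1,\infty}<\infty$. On the other hand, we do not propagate these two norms, and we do not track the regularity of $\partial\Omega$.

The proof has three steps. We first show that $N_m(u^\eps)$ grows at most like $\exp\int\|\nabla u^\eps\|_{L^\infty}$, with no constant depending on $m$ in the exponent, as long as $\|u^\eps\|_{2,\infty}$ is bounded. Next, the maximum principle gives $\|\nabla u^\eps\|_{L^\infty}\lesssim1+|\alpha|$, so that $N_m(u^\eps)$ is at most a negative power of $\eps$. Finally, $u^\eps-\bar u$ is bounded in $L^2$ by a positive power of $\eps$, and interpolation closes the argument. The conormal framework and the unknown $\eta$ of Section \ref{secnormal} are taken from \cite{MR}. The idea of closing the velocity estimate with $\|u\|_{2,\infty}$ is that of \cite{AK}. The resulting loss of derivatives is analogous to the one for transport by log-Lipschitz fields \cite{BC}.

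The same argument gives the inviscid limit, on long time intervals and for data that may already contain a boundary layer.

\begin{theorem}\label{inviscid}
Let $m>j\ge5$ be integers, and let $\bar u$ solve \eqref{Euler} on $[0,T_0]$ with $N_m(\bar u)+\|\bar u\|_{\Lip}$ bounded. There is $\kappa>0$, depending only on $\Omega$, $f$, $T_0$ and $\sup\|\bar u\|_{\Lip}$, such that the following holds. Let $A,R>0$ and $T\in(0,T_0]$ satisfy
\begin{equation}\label{loss}
\kappa AT\le(m-j)/j.
\end{equation}
Then there are $\eps_0,C>0$ such that, if $\eps\le\eps_0$ and $u_0$ is admissible with
\[
\Lambda:=1+|\alpha|+\|u_0\|_{\Lip}\le A\log(e/\eps),\qquad N_m(u_0)\le R,\qquad\|u_0-\bar u(0)\|\le R\sqrt\eps,
\]
the solution $u^\eps$ exists on $[0,T]$ and satisfies there
\[
N_j(u^\eps-\bar u)+\|u^\eps-\bar u\|_{2,\infty}\le C\eps^{1/(40m)},\qquad\|u^\eps\|_{\Lip}\le C\Lambda.
\]
\end{theorem}

Note that $\kappa$ does not depend on $m$. If $u_0$ is a fixed smooth field, then $\bar u$ is smooth on its life span \cite{Te} and $m$ is at our disposal. Hence, whenever $\alpha=O(\log(1/\eps))$, we have $N_j(u^\eps-\bar u)\to0$ for every $j$, on every compact subinterval of this life span.

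The logarithm cannot be improved, even for zero initial data.

\begin{theorem}\label{sharp}
Let $\Omega=\T^2\times(0,1)$, and assume that $\eps_n\to0$, $|\alpha_n|/\log(1/\eps_n)\to\infty$ and $\eps_n\alpha_n^2\to0$. There is a force $f\in\mathcal C^\infty([0,\infty)\times\overline\Omega)$, independent of $n$, such that the solutions $u^n$ with $u^n(0)=0$ are global and smooth, and
\[
\limsup_{n\to\infty}\ \sup_{[0,T]}\|\partial_1^2u^n\|=+\infty\qquad\text{for every }T>0.
\]
\end{theorem}

Thus in the channel, among weak layers ($\eps\alpha^2\to0$), uniform conormal regularity holds for all smooth data and forces if and only if $\alpha=O(\log(1/\eps))$. Without force we have the following result, stated in cylindrical coordinates.

\begin{theorem}\label{unforced}
Let $\Omega=\{3/4<r<1\}\times\T$ and $f=0$. Assume that $\eps_n\to0$, $\alpha_n/\log^2(1/\eps_n)\to+\infty$ and $\alpha_n\le\eps_n^{-1/2}$. There are admissible data $u_0^n\to e_\theta/r$ in $\mathcal C^\infty(\overline\Omega)$ and times $t_n\to0$ such that the solutions $u^n$ are global and, for large $n$,
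\[
\|\partial_3^2u^n(t_n)\|\ge\eps_n^{-1/6}.
\]
\end{theorem}

In particular, the unforced version of Theorem \ref{main} fails for every power law $\alpha=\eps^{-\beta}$, $0<\beta\le1/2$. In both examples the unstable layer is absent from the data and is created by the friction. The mechanism is the shear instability in Theorem \ref{sharp} and the centrifugal one in Theorem \ref{unforced}; see \cite{DR} for their classical theory. One case is left open: for $f=0$ and data bounded in $\mathcal C^\infty$, we do not decide what happens between $\log(1/\eps)$ and $\log^2(1/\eps)$.

Sections \ref{secL2} and \ref{secap} contain the a priori estimates, from which Theorems \ref{main} and \ref{inviscid} are deduced in Section \ref{secproof}. Theorems \ref{sharp} and \ref{unforced} are proved in Sections \ref{secchannel} and \ref{secannulus}.

\section{A first energy estimate}\label{secL2}

In this section and the next one, $u$ is a solution of \eqref{NS}, \eqref{N} which is smooth on $[0,T]\times\overline\Omega$, with $u(0)=0$ and with a force denoted by $F$. The initial data will be put into $F$ in Section \ref{secproof}. We set $\lambda=1+|\alpha|$ and $\omega=\curl u$. The constants implied by $\lesssim$ depend only on $\Omega$ and $m$.

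Let $d$ be the distance to $\partial\Omega$, and let $\nn$ be a smooth field equal to $-\nabla d$ near $\partial\Omega$. On the boundary, $u\cdot n=0$ implies $2(Su\,n)_\tau=\omega\times n-2u\cdot\nabla\nn$. Hence \eqref{N} gives
\[
\omega_\tau=Bu\quad\text{on }\partial\Omega,\qquad Bu:=2\,\nn\times(u\cdot\nabla\nn-\alpha u).
\]
The matrix $B$ and all its derivatives are $O(\lambda)$. The field $\Theta=\omega-Bu$ is normal to the boundary, and
\begin{equation}\label{NS2}
\partial_tu+u\cdot\nabla u+\nabla p+\eps\curl\Theta=F-\eps\curl(Bu).
\end{equation}
If a field $X$ is normal to the boundary, then $\curl X$ is admissible and $(\curl X,v)=(X,\curl v)$ for all $v$. We shall also use the classical inequality
\begin{equation}\label{gaffney}
\|\nabla v\|\lesssim\|\curl v\|+\|v\|\qquad\text{for admissible }v.
\end{equation}

\begin{prop}\label{L2}
Assume that $\eps\lambda^2\le1$. Let $U$ be admissible with $U(0)=0$, $\|U\|_{\Lip}\le K$ and $\partial_tU+U\cdot\nabla U+\nabla q=F+\varrho$. Then
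\[
\sup_{[0,T]}\|u-U\|\le C(K,T)\Big(\lambda\sqrt\eps+\int_0^T\|\varrho\|\Big).
\]
\end{prop}

\begin{proof}
For $w=u-U$, we have
\[
\tfrac12\tfrac d{dt}\|w\|^2+\eps(\Theta,\curl w)=-\eps(\curl(Bu),w)-(w\cdot\nabla U+\varrho,w).
\]
Insert $\Theta=\curl w+\curl U-Bu$ and use \eqref{gaffney} and Young's inequality. This gives
\[
\tfrac d{dt}\|w\|^2\lesssim\eps\lambda^2(K^2+\|w\|^2)+K\|w\|^2+\|\varrho\|\|w\|,
\]
and Gronwall's lemma concludes.
\end{proof}

\section{A priori estimates in a general domain}\label{secap}

For $t\le T$, set
\[
L=\sup_{[0,t]}\|\nabla u\|_{L^\infty},\qquad b_1=\sup_{[0,t]}\|u\|_{1,\infty},\qquad b=1+\eps\lambda^2+\sup_{[0,t]}\|u\|_{2,\infty},
\]
where $|\nabla u|$ is the Euclidean norm. This section is devoted to the following result.

\begin{theorem}\label{apriori}
Let $m\ge6$. There are $C_0=C_0(\Omega)$ and $C=C(\Omega,m)$ such that
\begin{align}
L&\le C_0e^{C_0b_1t}\Big(\lambda b_1+\int_0^t\|\curl F\|_{L^\infty}\Big),\label{ap1}\\
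\|u(t)\|_m&\le Ce^{(L+Cb)t}\int_0^t\|F\|_m,\label{ap2}\\
N_m(u(t))&\le C(L+\lambda b)\,e^{(L+Cb)t}\int_0^tN_m(F).\label{ap3}
\end{align}
\end{theorem}

\subsection{Notations and conormal spaces}

The fields $Z_i$ produce no boundary term in integrations by parts. Hence the Gagliardo-Nirenberg inequalities hold (see \cite{Gu}): for $0\le i\le k$,
\begin{equation}\label{GN}
\|g\|_i\lesssim\|g\|^{1-i/k}\|g\|_k^{i/k},\qquad\|g\|_{i,2k/i}\lesssim\|g\|_{L^\infty}^{1-i/k}\|g\|_k^{i/k}.
\end{equation}
By H\"older's inequality, they imply
\begin{equation}\label{prod}
\|Z^Jg\,Z^Kh\|\lesssim\|g\|_{L^\infty}\|h\|_k+\|h\|_{L^\infty}\|g\|_k,\qquad|J|+|K|\le k.
\end{equation}

Write $\partial_i=\nn_i\partial_\nn+T_i$, where the fields $T_i$ are tangent to the boundary, and let $Q=\mathrm{Id}-\nn\otimes\nn$. For a divergence free field $u$, we have $\nn\cdot\partial_\nn u=-T\cdot u$ and $\omega=\nn\times\partial_\nn u+T\times u$. Consequently $\omega\cdot\nn$ is a combination of the $Z_iu$, and $\nabla u$ is a combination of $Q\omega$ and the $Z_iu$, with smooth coefficients. In particular,
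\begin{equation}\label{gradu}
\|\nabla u\|_{k,p}\lesssim\|Q\omega\|_{k,p}+\|u\|_{k+1,p}.
\end{equation}
Moreover, $\omega\cdot\nabla u=(\omega\cdot\nn)\partial_\nn u+\omega_iT_iu$, so that
\begin{equation}\label{stretch}
\omega\cdot\nabla u\ \text{ is bilinear in }(Zu,\nabla u),\text{ with smooth coefficients.}
\end{equation}

To preserve the boundary conditions we differentiate with Lie derivatives. For a field $Z$ tangent to the boundary, set
\[
\Lie_ZX=Z\cdot\nabla X-X\cdot\nabla Z+(\nabla\cdot Z)X,\qquad\Lie'_ZX=\curl X\times Z+\nabla(Z\cdot X).
\]
Both operators are equal to $Z$ plus a smooth matrix. We denote by $\Lie^I$ and $\Lie'^I$ the products corresponding to $Z^I$. If $\nabla\cdot v=0$, then $\Lie_Zv=\curl(v\times Z)$. It follows that $\Lie_Z$ preserves admissible fields, and that $\Lie_Z\curl=\curl\Lie'_Z$. The operator $\Lie'_Z$ preserves fields that are normal to the boundary. By induction, we also have
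\begin{equation}\label{liegrad}
\|\Lie^I\nabla q-\nabla Z^Iq\|\lesssim\|\nabla q\|_{|I|-1},
\end{equation}
with the convention $\|\cdot\|_{-1}=0$.

\begin{lem}\label{leray}
The Leray projector $P$ satisfies $\|PX\|_k\lesssim\|X\|_k$ for smooth $X$ and $k\le m$.
\end{lem}

\begin{proof}
Write $X=PX+\nabla q$ and let $|I|\le k$. Since $\Lie^IPX$ is admissible, we have $\Lie^IPX=P\Lie^IX-P(\Lie^I\nabla q-\nabla Z^Iq)$. We conclude by \eqref{liegrad} and induction on $k$.
\end{proof}

\begin{lem}\label{transport}
Let $1\le|I|\le k\le m$. There are smooth functions $c_{JK}$ such that
\begin{equation}\label{leibniz}
Z^I(u\cdot\nabla g)=u\cdot\nabla Z^Ig+\Lie^Iu\cdot\nabla g+\sum c_{JK}\,\Lie^Ju\cdot\nabla Z^Kg,
\end{equation}
the sum being over $|J|,|K|<|I|$ with $|J|+|K|\le|I|$. Moreover,
\begin{align}
\|\Lie^Ju\cdot\nabla Z^Ku\|&\lesssim b\|u\|_m&&\text{if }|J|,|K|<m,\ |J|+|K|\le m,\label{tr1}\\
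\|\Lie^Ju\cdot\nabla Z^Kg\|&\lesssim b\|g\|_{m-2}+\|g\|_{L^\infty}\|u\|_m&&\text{if }|K|<m-2,\ |J|+|K|\le m-2.\label{tr2}
\end{align}
In particular, $\|u\cdot\nabla u\|_{m-1}\lesssim b\|u\|_m$.
\end{lem}

\begin{proof}
Formula \eqref{leibniz} is obtained by iterating
\[
Z(v\cdot\nabla g)=v\cdot\nabla Zg+\Lie_Zv\cdot\nabla g-(\nabla\cdot Z)\,v\cdot\nabla g.
\]
If $v$ is admissible, then $v\cdot\nn$ vanishes on the boundary and $\partial_\nn(v\cdot\nn)=-T\cdot v$ near it. Hardy's inequality gives $\|v\cdot\nn/d\|_{L^p}\lesssim\|v\|_{1,p}$ for $2\le p\le\infty$. Since $d|\nabla g|\lesssim|Zg|$, we get
\[
\|\Lie^Ju\cdot\nabla Z^Kg\|\lesssim\|u\|_{|J|+1,p}\,\|g\|_{|K|+1,q},\qquad1/p+1/q=1/2.
\]
Now \eqref{GN}, applied to the conormal derivatives of $u$ of order at most two, gives
\[
\|u\|_{i+2,\,2(m-2)/i}\lesssim b^{1-i/(m-2)}\|u\|_m^{i/(m-2)},\qquad0\le i\le m-2.
\]
Choose $i=\max(|J|-1,0)$ and $p=2(m-2)/i$. In \eqref{tr1} we have $|K|+1\le(m-2-i)+2$, and we use the last inequality for both factors. In \eqref{tr2} we have $|K|+1\le m-2-i$, and we use \eqref{GN} for $g$.
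\end{proof}

\subsection{Conormal energy estimate}

\begin{prop}\label{conorm}
There is a quadratic form $E$, equivalent to $\|u\|_m^2$, such that
\[
\tfrac12E'+c\,\eps\|\nabla u\|_m^2\le(L+Cb)E+C\big(\|\nabla p\|_{m-1}+\|F\|_m\big)E^{1/2},\qquad c>0.
\]
\end{prop}

\begin{proof}
Let $|I|=k\le m$ and $v_I=\Lie^Iu$. Apply $\Lie^I$ to \eqref{NS2} and multiply by $v_I$. Since $\Lie'^I\Theta$ is normal to the boundary, we find
\[
\tfrac12\tfrac d{dt}\|v_I\|^2+\eps(\Lie'^I\Theta,\curl v_I)=\big(\Lie^I(F-\nabla p-u\cdot\nabla u-\eps\curl(Bu)),v_I\big).
\]
As $v_I$ is admissible, \eqref{liegrad} bounds the pressure term by $C\|\nabla p\|_{m-1}\|u\|_m$.

By Lemma \ref{transport}, $\Lie^I(u\cdot\nabla u)$ is $O(b\|u\|_m)$ in $L^2$ if $k<m$. If $k=m$, it is equal to $u\cdot\nabla v_I+v_I\cdot\nabla u$ up to an error of this size. The first of these two terms is orthogonal to $v_I$. The second contributes at most $L\|v_I\|^2$, with constant exactly one.

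For the viscous terms, we use
\begin{gather*}
\|\Lie'^I\Theta-\curl v_I\|\lesssim\|\nabla u\|_{k-1}+\lambda\|u\|_k,\qquad\|\curl(Bu)\|_k\lesssim\lambda(\|\nabla u\|_k+\|u\|_k),\\
\|\nabla u\|_k\lesssim\sum_{|I|=k}\|\curl v_I\|+\|\nabla u\|_{k-1}+\|u\|_k,
\end{gather*}
the last inequality being a consequence of \eqref{gaffney}. Set $E_k=\sum_{|I|=k}\|v_I\|^2$. Young's inequality and $\eps\lambda^2\le b$ yield
\[
\tfrac12E_k'+c\,\eps\|\nabla u\|_k^2\le LE_k+C\eps\|\nabla u\|_{k-1}^2+Cb\|u\|_m^2+C(\|\nabla p\|_{m-1}+\|F\|_m)\|u\|_m.
\]
It remains to take $E=\sum_{k\le m}\delta^kE_k$ with $\delta=\delta(\Omega,m)$ small.
\end{proof}

\subsection{Normal derivative estimates}\label{secnormal}

The unknown $\eta=Q\omega-Bu$ vanishes on the boundary. By \eqref{gradu},
\begin{equation}\label{etau}
\|\nabla u\|_{m-2}\lesssim\|\eta\|_{m-2}+\lambda\|u\|_m,\qquad\|\eta\|_{L^\infty}\lesssim L+\lambda b.
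\end{equation}

\begin{prop}\label{normal}
There is a quadratic form $\tilde E$, equivalent to $\|\eta\|_{m-2}^2$, such that
\[
\tilde E'\lesssim b\tilde E+(L+\lambda b)^2\|u\|_m^2+\lambda\big(\|\nabla p\|_{m-2}+N_m(F)\big)\tilde E^{1/2}.
\]
\end{prop}

\begin{proof}
We have $(\partial_t+u\cdot\nabla-\eps\Delta)\eta=\mathcal S-2\eps\,\partial_i\big((\partial_iQ)\omega\big)$, where
\[
\mathcal S=Q(\omega\cdot\nabla u+\curl F)+(u\cdot\nabla Q)\omega+\eps(\Delta Q)\omega-B(F-\nabla p)-(u\cdot\nabla B)u+\eps[\Delta,B]u.
\]
From \eqref{prod}, \eqref{stretch} and \eqref{etau},
\[
\|\mathcal S\|_{m-2}\lesssim b\|\eta\|_{m-2}+(L+\lambda b)\|u\|_m+\lambda\big(\|\nabla p\|_{m-2}+N_m(F)\big).
\]
For $|I|=k\le m-2$, the norm $\|[Z^I,u\cdot\nabla]\eta\|$ obeys the same bound, by \eqref{leibniz} and \eqref{tr2}.

The commutator $[Z^I,\partial_i]$ is a sum of terms $\partial_l(cZ^J\cdot)$ and $cZ^J$ with $|J|<k$. Since $Z^I\eta$ vanishes on the boundary, we can integrate by parts and obtain
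\begin{align*}
-(Z^I\Delta\eta,Z^I\eta)&\ge\tfrac12\|\nabla Z^I\eta\|^2-C\|\nabla\eta\|_{k-1}^2-C\|\eta\|_k^2,\\
\big|\big(Z^I\partial_i((\partial_iQ)\omega),Z^I\eta\big)\big|&\lesssim\|\omega\|_k\big(\|\nabla Z^I\eta\|+\|\eta\|_k\big).
\end{align*}
We conclude with Young's inequality and \eqref{etau}, taking $\tilde E=\sum_{|I|\le m-2}\delta^{|I|}\|Z^I\eta\|^2$ with $\delta$ small.
\end{proof}

\subsection{Pressure estimates}

\begin{prop}\label{pressure}
For $k\le m-1$, we have $\|\nabla p\|_k\lesssim\|F\|_k+b\|u\|_m+\eps\lambda\|\nabla u\|_k$.
\end{prop}

\begin{proof}
The fields $\partial_tu$ and $\curl\Theta$ are admissible, so \eqref{NS2} gives
\[
\nabla p=(\mathrm{Id}-P)\big(F-u\cdot\nabla u-\eps\curl(Bu)\big).
\]
Apply Lemmas \ref{leray} and \ref{transport}.
\end{proof}

\subsection{$L^\infty$ estimates}

We now prove \eqref{ap1}, with constants that depend only on $\Omega$. By \eqref{gradu} and \eqref{stretch}, the vorticity equation implies
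\[
(\partial_t+u\cdot\nabla-\eps\Delta)|\omega|\le Cb_1(|\omega|+b_1)+|\curl F|.
\]
On the boundary, $|\omega|\le|Bu|+|\omega\cdot n|\le C\lambda b_1$. The maximum principle bounds $|\omega|$ by the right-hand side of \eqref{ap1}, and \eqref{gradu} transfers this bound to $\nabla u$.

The quantities $b$ and $b_1$ will be controlled through the following lemma.

\begin{lem}\label{interp}
For $m\ge6$ and every Lipschitz function $w$ with $\|w\|_m<\infty$,
\begin{equation}\label{int1}
\|w\|_{2,\infty}\lesssim\|w\|_{\Lip}^{3/5}\big(\|w\|^{1-5/m}\|w\|_m^{5/m}\big)^{2/5},\qquad\|\nabla w\|\lesssim\|w\|_{\Lip}^{2/3}\|w\|_1^{1/3}.
\end{equation}
\end{lem}

\begin{proof}
Let $Z$ be a field tangent to the boundary, $\Phi_s$ its flow, and $D_sw=w\circ\Phi_s-w$. For $0<s\le1$, we have $\|D_s^mw\|\lesssim s^m\|w\|_m$ and $\|D_s^mw\|_{\Lip}\lesssim\|w\|_{\Lip}$. In dimension three, $\|g\|_{L^\infty}\lesssim\|g\|^{2/5}\|g\|_{\Lip}^{3/5}$. Hence
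\[
\|D_s^mw\|_{L^\infty}\lesssim s^{2m/5}\|w\|_m^{2/5}\|w\|_{\Lip}^{3/5}.
\]
Recall Marchaud's inequality \cite{DL}: if the $m$-th differences of step $s\le1$ of a bounded function $\phi$ on $\R$ are at most $Ks^\varsigma$, with $2<\varsigma<m$, then $|\phi'|+|\phi''|\le C(h^{-2}\sup|\phi|+Kh^{\varsigma-2})$ for $0<h\le1$. We apply it along the orbits of $Z$, with $\varsigma=2m/5$, and get
\[
\|Zw\|_{L^\infty}+\|Z^2w\|_{L^\infty}\lesssim\|w\|_{\Lip}^{3/5}\big(h^{-2}\|w\|^{2/5}+h^{2m/5-2}\|w\|_m^{2/5}\big).
\]
Take $h^m=\|w\|/\|w\|_m$. Mixed derivatives are recovered from $2Z_iZ_j=(Z_i+Z_j)^2-Z_i^2-Z_j^2+[Z_i,Z_j]$. This proves the first inequality.

For the second one, split $\Omega$ into $\{d<h\}$ and $\{d\ge h\}$ to get $\|\nabla w\|\lesssim h^{1/2}\|w\|_{\Lip}+h^{-1}\|w\|_1$, and optimize in $h$.
\end{proof}

\subsection{Final a priori estimate}

Insert Proposition \ref{pressure} into Proposition \ref{conorm}. The term $\eps\lambda\|\nabla u\|_{m-1}E^{1/2}$ is absorbed by the dissipation and by $CbE$, so Gronwall's lemma gives \eqref{ap2}. Then insert Proposition \ref{pressure} and \eqref{etau} into Proposition \ref{normal}. This gives
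\[
\tilde E'\lesssim b\tilde E+(L+\lambda b)^2\|u\|_m^2+\lambda N_m(F)\tilde E^{1/2},
\]
and \eqref{ap3} follows from \eqref{ap2} and \eqref{etau}. Theorem \ref{apriori} is proved.

\section{Proof of Theorems \ref{main} and \ref{inviscid}}\label{secproof}

\subsection{Approximation}

We use the following classical fact, which rests on the regularity theory of the Stokes problem with slip \cite{SS}. For fixed $\eps$ and $\alpha$, zero initial data, and a smooth force vanishing near $t=0$, there is a unique maximal solution, smooth up to the boundary. It can be continued as long as its $H^1$ norm is bounded.

We first regularize $u_0$. In a chart where $\Omega=\{x_3>0\}$, consider $Jw(x)=\int\delta^{-3}\rho(y/\delta)w(x+y)\,dy$, where the mollifier $\rho$ is supported in $\{y_3>0\}$. This operator commutes with $\nabla$, and $[x_3\partial_3,J]$ has the same form as $J$, with $\rho$ replaced by $\partial_3(y_3\rho)$. A partition of unity thus yields regularizing operators $J_\delta$ that are uniformly bounded for $N_m$ and on $\Lip$.

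The field $g=PJ_\delta u_0$ is smooth and admissible, and it tends to $u_0$ in $L^2$ as $\delta\to0$. Since $\curl g=\curl J_\delta u_0$, Lemma \ref{leray} and \eqref{gradu} give
\[
N_m(g)\lesssim N_m(u_0),\qquad\|\curl g\|_{L^\infty}\le C(\Omega)\|u_0\|_{\Lip}.
\]
Let $\theta(t)$ be smooth and nondecreasing, equal to $0$ near $t=0$ and to $1$ for $t\ge\delta$. Let $u$ be the solution with zero initial data and force $F=\theta'g+\theta f$. On a bounded time interval,
\begin{equation}\label{F}
\int N_m(F)\le C(1+R),\qquad\int\|\curl F\|_{L^\infty}\le C_1(1+\|u_0\|_{\Lip}),
\end{equation}
where $C_1$ does not depend on $m$.

It suffices to prove bounds for $u$ on $[0,T]$ that are uniform for small $\delta$. Indeed, for fixed $\eps$ and $\alpha$, the Lipschitz bound and the equation make $u-\theta g$ relatively compact in $\mathcal C([0,T],L^2)$. The limit of $u$ as $\delta\to0$ is then a Lipschitz solution with data $u_0$ and force $f$, and it inherits the bounds.

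\subsection{Proof of Theorem \ref{inviscid}}

Set $\ell=\log(e/\eps)$, $U=\theta\bar u$ and $w=u-U$. For small $\eps$, we have $\eps\lambda^2\le1$. The function $\bar u$ is continuous in time with values in $L^2$, hence also for the norm $\|\cdot\|_{2,\infty}$ by \eqref{int1}. We work on the largest subinterval of $[0,T]$ starting at $0$ on which $u$ exists and $\|w\|_{2,\infty}\le1$.

On this interval $b$ is bounded, and $b_1\le1+C(\Omega)\sup\|\bar u\|_{\Lip}$. By \eqref{ap1} and \eqref{F}, we have $L\le\kappa_0\Lambda$, where $\kappa_0$ depends only on $\Omega$, $f$, $T_0$ and $\sup\|\bar u\|_{\Lip}$. We choose $\kappa=10\kappa_0$. Then \eqref{loss} reads $\vartheta:=\kappa_0AT\le(m-j)/(10j)$, and \eqref{ap3} gives
\[
N_m(w)\le C\ell\,\eps^{-\vartheta},\qquad\|w\|_{\Lip}\le C\ell.
\]
Proposition \ref{L2} applies with $\varrho=\theta'(\bar u-g)+(\theta^2-\theta)\bar u\cdot\nabla\bar u$. For small $\delta$, we have $\int\|\varrho\|\le(R+1)\sqrt\eps$, so that $\|w\|\le C\ell\sqrt\eps$. Therefore, for $i\le j$,
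\[
\|w\|_i\lesssim\|w\|^{1-i/m}\|w\|_m^{i/m}\le C\ell\,\eps^{\gamma_i},\qquad\gamma_i=\frac12-\frac im\Big(\frac12+\vartheta\Big)\ge\frac{2(m-j)}{5m}.
\]
With $i=5$, Lemma \ref{interp} gives $\|w\|_{2,\infty}\le C\ell\,\eps^{4/(25m)}$. This is less than $1/2$ for small $\eps$, so the interval is the whole of $[0,T]$.

Finally, $\vartheta\le(m-5)/50$ implies $\gamma_1\ge2/5$. Hence $\|\nabla w\|\le C\ell\,\eps^{2/15}$ by Lemma \ref{interp}. Interpolating with the bound on $\|\nabla w\|_{m-2}$, we find $\|\nabla w\|_{j-2}\le C\ell\,\eps^\gamma$, where
\[
\gamma=\frac{\frac2{15}(m-j)-\vartheta(j-2)}{m-2}\ge\frac1{30m}.
\]
This proves Theorem \ref{inviscid}.

\subsection{Proof of Theorem \ref{main}}

Assume first that $\lambda\le\lambda_0$ for some fixed $\lambda_0$. Let $K\ge1$, and consider an interval $[0,t]$ with $t\le1/K$ on which $\|u\|_{2,\infty}\le K$. Then $L\le CK$ by \eqref{ap1}, and \eqref{ap2} gives $\|u\|_m\le C$. Here $C$ depends on $\lambda_0$ and $R$, but not on $K$. Lemma \ref{interp} yields $\|u\|_{2,\infty}\le CK^{3/5}$, which is at most $K/2$ if $K$ is large. So the solution exists on $[0,1/K]$ for all $\eps\in(0,1]$, with $N_m(u)+\|u\|_{\Lip}$ uniformly bounded.

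Taking $\alpha=0$ and letting $\eps\to0$, we obtain by Ascoli's theorem a solution $\bar u$ of \eqref{Euler} with data $u_0$. Its time of existence $T_0$ and its bounds depend on $u_0$ only through $R$.

We now apply Theorem \ref{inviscid} with $j=m-1$, with $A+1$ in place of $A$, and with $T$ small enough for \eqref{loss} to hold. This gives \eqref{unif} for $\eps\le\eps_0$. For $\eps>\eps_0$ the coefficient $\alpha$ is bounded, and the first part of the proof applies after decreasing $T$.

\section{The case of a channel: proof of Theorem \ref{sharp}}\label{secchannel}

We consider plane flows and forces, of the form $(u_1,0,u_3)(t,x_1,x_3)$, with $u_1$ even and $u_3$ odd with respect to $x_3=1/2$. For fixed $\eps$ and $\alpha$, such solutions are global, and they depend continuously on the force in $\mathcal C([0,T],L^2)$. The main step is the following.

\begin{prop}\label{onestep}
Let $T,\delta>0$ and $s\in\mathbb N$. For all large $n$, there is a force $f\in\mathcal C_c^\infty((0,T)\times\overline\Omega)$ with $\|f\|_{\mathcal C^s}\le\delta$ such that the solution starting from rest satisfies $\|\partial_1^2u^n(t)\|>1/\delta$ at some time $t<T$.
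\end{prop}

Let us first deduce Theorem \ref{sharp}. Apply the proposition successively with $s=i$, $\delta_i\le2^{-i}$ and $T_i\le2^{-i}$. This gives forces $f_i$, increasing indices $n_i$ and times $t_i<T_i$. We choose $T_{i+1}$ so small that $f_i$ vanishes on $[0,T_{i+1}]$. We choose the $\delta_l$, $l>i$, so small that adding $\sum_{l>i}f_l$ to $f_i$ preserves the inequality $\|\partial_1^2u^{n_i}(t_i)\|>1/\delta_i$. This is possible because this norm is lower semicontinuous on $L^2$. The force $f=\sum f_i$ is smooth and coincides with $\sum_{l\ge i}f_l$ on $[0,T_i]$, so it has the required property.

\subsection{An unstable profile}

Let $(X,Y)\in\T\times\R_+$. The vorticity form of the Euler equation, linearized at a shear flow $U_0(Y)e_1$, is generated by
\[
\mathcal A=-U_0\partial_X+\mathcal K,\qquad\mathcal K=-U_0''\,\partial_X(-\Delta_D)^{-1},
\]
on $L^2(\T\times\R_+)$, where $\Delta_D$ is the Dirichlet Laplacian.

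\begin{lem}
There is $U_0\in\mathcal C_c^\infty([0,2))$, equal to $1$ near $0$, such that $\mathcal A$ has an eigenvalue with positive real part.
\end{lem}

\begin{proof}
Take $0\le U_0\le1$, with $U_0=1$ on $[0,1-d]$ and $U_0=0$ on $[1+d,\infty)$. The function $\Delta\big(e^{iX}(U_0-c)\xi(Y)\big)$ is an eigenfunction for the eigenvalue $-ic$ if $\xi(0)=0$, $\xi$ decays, and
\[
\xi'=(U_0-c)^{-2}\pi,\qquad\pi'=(U_0-c)^2\xi.
\]
Solve this system with $\xi(0)=0$ and $\pi(0)=(1-c)^2$. The solution decays if $D(c):=\pi(2)+c^2\xi(2)$ vanishes. As $d\to0$, the holomorphic function $D$ converges locally uniformly in $\{\operatorname{Im}c>0\}$ to $e\,((1-c)^2\cosh1+c^2\sinh1)$. The limit vanishes at $c=(1-i\sqrt{\tanh1})^{-1}$, and Hurwitz's theorem concludes.
\end{proof}

We fix this profile. The operator $\mathcal K$ is compact, so $e^{\mathcal A}$ is a compact perturbation of a unitary operator (compare \cite{FSV}). Its spectrum outside the unit disc therefore consists of isolated eigenvalues of finite multiplicity, and it is not empty. Hence there are $1<r_-<r_+$ and complementary spectral projectors $\Pi_\pm$, with $\Pi_+\ne0$ of finite rank, such that
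\begin{equation}\label{split}
\|e^{N\mathcal A}\Pi_+\eta\|\ge c\,r_+^N\|\Pi_+\eta\|,\qquad\|e^{N\mathcal A}\Pi_-\eta\|\le Cr_-^N\|\Pi_-\eta\|,\qquad N\in\mathbb N.
\end{equation}
The operator $e^{\mathcal A}$ commutes with the average in $X$ and fixes the functions of $Y$ alone. Thus $\Pi_+$ vanishes on these functions, and its range consists of functions with zero average in $X$.

\subsection{Perturbations of the profile}

On $\T\times(0,H)$, consider smooth solutions $v=(v_1,v_3)$ of
\begin{equation}\label{pert}
\begin{gathered}
\partial_\tau v+(Ue_1+v)\cdot\nabla v+v_3U'e_1+\nabla q=\nu\Delta v+\rho g_0e_3,\qquad\nabla\cdot v=0,\\
v_3=\partial_Yv_1-\mu v_1=0\ \text{ at }Y=0,\qquad v_3=\partial_Yv_1=0\ \text{ at }Y=H,
\end{gathered}
\end{equation}
where $U=U(\tau,Y)$, $\nu>0$ and $\rho\ge0$. Let $\chi\in\mathcal C_c^\infty([0,1))$ be equal to $1$ near $0$. Denoting by a bar the average in $X$, we set
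\[
\omega=\partial_Yv_1-\partial_Xv_3,\qquad\eta=\omega-\mu\chi(Y)v_1,\qquad[v]=\|\eta\|+\|\bar v_1\|.
\]
The function $\eta$ vanishes on both walls, and we extend it by zero to $Y>H$. For small $\mu$ and large $H$, the norm $[v]$ is uniformly equivalent to $\|v\|_{H^1}$.

\begin{lem}\label{short}
Fix $N\ge1$, $\gamma\in(0,1)$, and $g_0\in\mathcal C_c^\infty((0,N)\times\T\times(0,\infty))$ with $\bar g_0=0$. There is $\delta_0>0$ such that, if
\[
\nu+|\mu|+H^{-1}+\sup_{[0,N]}\|U-U_0\|_{W^{2,\infty}(0,H)}\le\delta_0,\qquad a:=[v(0)]+\rho\le\delta_0,
\]
then $\|\bar v_1(N)\|\le\|\bar v_1(0)\|+\gamma a$ and
\[
\Big\|\eta(N)-e^{N\mathcal A}\eta(0)+\rho\int_0^Ne^{(N-\tau)\mathcal A}\partial_Xg_0\,d\tau\Big\|\le2\|\eta(0)\|+\gamma a.
\]
\end{lem}

\begin{proof}
A direct computation gives
\begin{gather*}
\big(\partial_\tau+(Ue_1+v)\cdot\nabla-\nu\Delta\big)\eta=-U''v_3-\rho\,\partial_Xg_0+\mu\mathcal R,\\
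\mathcal R=\chi(v_3U'+\partial_Xq)-\chi'v_1v_3+\nu(2\chi'\partial_Yv_1+\chi''v_1).
\end{gather*}
We claim that $\|\mathcal R\|\le C([v]+[v]^2+\rho)$. Only the pressure needs an argument, and $\nabla q$ is the gradient part of $\nu\Delta v+\rho g_0e_3-(Ue_1+v)\cdot\nabla v-v_3U'e_1$. We have $\Delta v=(\partial_Y,-\partial_X)(\eta+\mu\chi v_1)$, and the contribution of $\eta$ is admissible. So the linear terms contribute $O([v]+\rho)$.

The part $q_2$ of $q$ due to $v\cdot\nabla v$ satisfies $(\nabla q_2,\nabla\phi)=-2\int\phi\det\nabla v$ for all $\phi$. Wente's inequality \cite{We,CLMS} states that $|\int\phi\det\nabla v|\le C\|\nabla\phi\|\|\nabla v\|^2$ on $\R^2$. Extending $v_3$ by zero and $v_1,\phi$ by reflection, and localizing, we get the bound $C\|\phi\|_{H^1}\|v\|_{H^1}^2$ on the strip, uniformly in $H$. The choice $\phi=q_2-\bar q_2$ gives $\|\partial_Xq_2\|\le C[v]^2$, and the claim follows.

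The average solves $\partial_\tau\bar v_1+\overline{v_3\omega}=\nu\partial_Y^2\bar v_1$. Since $\sup_Y\|v_3\|_{L^2_X}\le C[v]$, we have
\[
\tfrac d{d\tau}\|\bar v_1\|\le C[v]^2+C\nu|\mu|\,[v].
\]
Together with the energy estimate for $\eta$, this shows that $[v]\le Ca$ on $[0,N]$ when $\delta_0$ is small. It also proves the assertion on $\bar v_1$.

Below, $o(1)$ denotes a quantity that tends to zero with $\delta_0$, uniformly with respect to the solution and to the time. We have $-\Delta v_3=\partial_X\omega$, with Dirichlet conditions. On the nonzero modes in $X$, the Green functions of $(0,H)$ and of $\R_+$ are exponentially close on the support of $U_0''$. Hence $-U''v_3=\mathcal K\eta+o(1)a$ in $L^2$.

Let $S(\tau,\tau')$ be the evolution operator of $\partial_\tau+(Ue_1+v)\cdot\nabla-\nu\Delta$ with Dirichlet conditions, composed with the restriction to $Y<H$. Let $S_0(\tau)=e^{-\tau U_0\partial_X}$. These are contractions of $L^2$. For a test function $\phi$, the function $S_0(\tau-\tau')\phi$ solves the equation defining $S$ up to an error $o(1)$ in $L^2$, and the same is true for the adjoint equation. So $S-S_0$ and its adjoint tend to zero strongly. Since $\mathcal K$ is compact,
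\[
\|(S-S_0)\mathcal K\|+\|\mathcal K(S-S_0)\|=o(1).
\]
Let $r$ be the difference between $\eta$ and the solution of $\partial_\tau\eta^0=\mathcal A\eta^0-\rho\,\partial_Xg_0$ with $\eta^0(0)=\eta(0)$. Duhamel's formula gives
\[
r(\tau)=\big(S(\tau,0)-S_0(\tau)\big)\eta(0)+\int_0^\tau S_0(\tau-\tau')\,\mathcal Kr(\tau')\,d\tau'+o(1)a.
\]
Applying $\mathcal K$ and Gronwall's lemma, we find $\mathcal Kr=o(1)a$. Therefore $\|r(N)\|\le2\|\eta(0)\|+o(1)a$.
\end{proof}

We now fix the parameters. Consider the cone
\[
\mathfrak C=\{v:\ \|\Pi_-\eta\|+\|\bar v_1\|\le\|\Pi_+\eta\|\},
\]
on which $[v]\le2\|\Pi_+\eta\|$. If $\rho=0$ and $v(0)\in\mathfrak C$, Lemma \ref{short} and \eqref{split} give
\[
\|\Pi_+\eta(N)\|\ge(cr_+^N-C)\|\Pi_+\eta(0)\|,\qquad\|\Pi_-\eta(N)\|+\|\bar v_1(N)\|\le C(r_-^N+1)\|\Pi_+\eta(0)\|,
\]
with constants independent of $N$. We fix $N$ so large that these inequalities imply
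\begin{equation}\label{double}
v(N)\in\mathfrak C,\qquad\|\Pi_+\eta(N)\|\ge2\|\Pi_+\eta(0)\|.
\end{equation}
The functions $\partial_Xg_0$ are dense among the elements of $L^1(0,N,L^2)$ with zero average in $X$. We can thus choose $g_0$ such that $\int_0^Ne^{(N-\tau)\mathcal A}\partial_Xg_0\,d\tau$ is as close as we wish to a unit vector in the range of $\Pi_+$. Taking then $\gamma$ small, we obtain
\begin{equation}\label{seed}
v(0)=0\quad\Longrightarrow\quad v(N)\in\mathfrak C,\qquad\|\Pi_+\eta(N)\|\ge\rho/2.
\end{equation}
Let $\delta_0$ be the corresponding constant of Lemma \ref{short}.

\subsection{Creation of the profile by the friction}

\begin{lem}\label{control}
For every $t_0>0$, there are $\phi\in\mathcal C_c^\infty(0,t_0)$ and $t_1\in(t_0,2t_0)$ such that the solution of
\[
\partial_tV^0=\partial_Y^2V^0\ \text{ for }Y>0,\qquad\partial_YV^0(t,0)=2\phi(t),\qquad V^0(0)=0
\]
satisfies $\|V^0(t)-U_0\|_{W^{2,\infty}}\le\delta_0/2$ for $t\in[t_0,t_1]$.
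\end{lem}

\begin{proof}
The even extension of $V^0(t_0)$ has Fourier transform $-4\int\phi(t)e^{-\xi^2(t_0-t)}dt$. Suppose that an even function $g\in H^3(\R)$ is orthogonal in $H^3$ to all these functions. Then $\int(1+\xi^2)^3\hat g(\xi)e^{-\xi^2t}d\xi=0$ for $0<t<t_0$, and $g=0$ by injectivity of the Laplace transform. So these functions are dense in the even part of $H^3(\R)$, which contains the even extension of $U_0$. We conclude by the embedding $H^3\subset W^{2,\infty}$ and continuity in time.
\end{proof}

\subsection{Proof of Proposition \ref{onestep}}

Take $t_0=T/2$ in Lemma \ref{control}, and choose $\delta_1>0$ with $\delta_1\|\phi'\|_{\mathcal C^s}\le\delta/2$. We drop the index $n$ and set
\[
h=\lfloor\eps^{-1/2}\rfloor^{-1},\qquad\beta=\delta_1|\alpha|,\qquad\mu=2\alpha h,\qquad\nu=\frac\eps{\beta h^2},\qquad H=\frac1{2h}.
\]
By assumption, $\nu$, $\mu$ and $1/H$ tend to zero.

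Let $\pm$ be the sign of $\alpha$. The force $\pm\delta_1\phi'(t)e_1$ generates the shear flow $\big(\pm\delta_1\phi(t)+\beta hV(t,x_3/h)\big)e_1$, where
\[
\partial_tV=\eps h^{-2}\partial_Y^2V,\qquad\partial_YV=2\phi+\mu V\ \text{ at }Y=0,\qquad\partial_YV=0\ \text{ at }Y=H.
\]
The difference $V-\chi(Y/H)V^0$ solves a heat problem of the same type. Its source and boundary data tend to zero in $L^2$, with all their derivatives. Energy estimates on the time derivatives then show that it tends to zero in $L^\infty(0,t_1,H^4(0,H))$. For large $n$ and $t\in[t_0,t_1]$, the profile $U=V$ thus satisfies the assumption of Lemma \ref{short}.

For $t\ge t_0$, we put $\tau=\beta(t-t_0)$, $(X,Y)=(x_1,x_3)/h$ and $u=\beta h(Ve_1+v)$. We add the force $\beta^2h\rho\,g_0(\tau,X,Y)e_3$, with $\rho=h^{s+2}$, and its mirror image near $x_3=1$. Since $\beta\le1/h$, this force is $O(h)$ in $\mathcal C^s$. The field $v$ solves \eqref{pert} with $v(0)=0$.

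By \eqref{seed} and \eqref{double}, $v(iN)$ stays in $\mathfrak C$ and $\|\Pi_+\eta(iN)\|$ at least doubles at each step, until $[v(iN)]>\delta_0$. This takes $O(\log(1/h))$ steps, that is, a time $O(\log(1/\eps)/\beta)$ in the original variables. This time tends to zero, so the process ends at some $t<t_1$. At that time, $v\in\mathfrak C$ and $\|\Pi_+\eta\|\ge\delta_0/2$.

Since $\Pi_+$ has finite rank, there are finitely many fixed test functions $\phi_l$, with $\bar\phi_l=0$, such that $\|\Pi_+\eta\|\le\sum_l|(\eta,\phi_l)|+\frac14\|\eta\|$. Using $\|\eta\|\le2\|\Pi_+\eta\|$ and integrating by parts, we get
\[
\delta_0/4\le\sum_l|(\eta,\phi_l)|\le C\|v-\bar v\|\le C\|\partial_X^2v\|.
\]
In the original variables, this means $\|\partial_1^2u(t)\|\ge c\,\beta h^{-1/2}$, which tends to infinity. The proposition is proved.

\section{The case of an annulus: proof of Theorem \ref{unforced}}\label{secannulus}

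We use axisymmetric solutions. They are global by the two-dimensional theory, since $\Omega$ stays away from the axis. Fix an integer $N\ge2$. We shall construct, for large $n$, data whose distance to $e_\theta/r$ in $\mathcal C^{N-1}$ tends to zero and which give the required lower bound at a time $t_*\to0$. The theorem then follows by letting $N$ grow slowly with $n$.

We drop the index $n$. In this section, the constants implied by $\lesssim$ may depend on $N$. Set
\[
\alpha'=\alpha-1,\qquad\Sigma=N\log\frac1\eps,\qquad t_*=\frac\Sigma{2\sqrt{\alpha'}},\qquad h=\sqrt{\eps t_*},\qquad\mu=\alpha h.
\]
The assumptions imply that $t_*\to0$, and that $\eps\le h\le\mu\le\eps^{1/9}$ for large $n$. We use the variables
\[
s=t/t_*\in[0,1],\qquad X=x_3/h,\qquad Y=(1-r)/h\in(0,H),\qquad H=1/(4h).
\]
Let $\delta=1/(200N)$ and $\sigma=(1+\delta)\Sigma$. Finally, let $g(s,Y)=\operatorname{erfc}(Y/2\sqrt s)$.

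\subsection{The basic flow}

The solution with data $e_\theta/r$ has the form $\Gamma e_\theta/r$. Define $\varpi=\Gamma/r^2$ and $G=-\partial_r\Gamma/(2\alpha'r)$. Then
\[
\partial_s\Gamma=\partial_Y^2\Gamma+\tfrac hr\partial_Y\Gamma,\qquad\partial_sG=\partial_Y^2G-\tfrac hr\partial_YG,\qquad\Gamma(0)=1,\quad G(0)=0.
\]
The Navier condition reads $G=\Gamma$ at $Y=0$, and $G=-(\frac{16}9+\frac43\alpha)\Gamma/\alpha'$ at $Y=H$.

\begin{lem}\label{base}
For large $n$, we have $|\varpi+G|\le2+\delta$ and $|\varpi-1|+|G-g|\lesssim\mu(1+Y)$.
\end{lem}

\begin{proof}
The maximum principle gives $0\le\Gamma\le1$, so that $|\partial_Y\Gamma|\lesssim\mu$ on the walls. The barrier $C\mu e^{2s}(e^{-Y}+e^{Y-H})$ then gives $1-\Gamma\lesssim\mu$.

Write $G=G_1+G_2$, where $G_1$ carries the boundary value at $Y=0$ and $G_2$ the one at $Y=H$. The function $g$ solves the heat equation, with $g(s,0)=1$ and $|\partial_Yg|\lesssim s^{-1/2}$. Hence $|G_1-g|\lesssim\mu$. Moreover, $-3/2\le G_2\le0$ and $|G_2|\lesssim e^{Y-H}\lesssim h(1+Y)$. This proves the second assertion.

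It also gives $-3/2-C\mu\le\varpi+G\le r^{-2}+g+C\mu$. We have $r^{-2}+g\le2+o(1)$ for $Y\le h^{-1/2}$, and $r^{-2}+g\le16/9+o(1)$ for $Y\ge h^{-1/2}$.
\end{proof}

\subsection{Energy estimate}

Write the perturbation of the basic flow as
\[
\frac h{t_*}\big(y_re_r+\sqrt{\alpha'}\,y_\theta e_\theta+y_3e_3\big).
\]
In the new variables, $\nabla=(-\partial_Y,0,\partial_X)$ and $\Delta=\partial_X^2+\partial_Y^2$ act on the components of $y=(y_r,y_\theta,y_3)$. We have $\nabla\cdot(ry)=0$ and
\begin{multline}\label{eqy}
\partial_sy+y\cdot\nabla y+\nabla q-\Delta y+\frac hr\partial_Yy+\frac{h^2}{r^2}(y_r,y_\theta,0)\\
=\Sigma\,(\varpi y_\theta,Gy_r,0)+\frac hr(\alpha'y_\theta^2,-y_ry_\theta,0).
\end{multline}
On the walls, $y_r=0$ and $|\partial_Yy_\theta|+|\partial_Yy_3|\lesssim\mu|y|$.

Fix $d>0$ such that $g\ge1-\delta$ for $Y\le d$ and $s\ge\delta$. Then fix $k_0\ge2$ such that
\[
\frac{k^2}{k^2-1}\le1+\delta,\qquad\frac{k^2}{k^2+\pi^2/d^2}\ge1-\delta\qquad\text{for }k\ge k_0.
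\]
Choose $k\in[k_0,k_0+1]$ with $k/h\in\mathbb N$, and a nonzero function $\psi\ge0$ in $\mathcal C_c^\infty(0,d)$. We take
\[
y(0)=\rho\,(0,\psi(Y)\cos kX,0),\qquad\rho=\eps^{1/20}e^{-\sigma}\le\eps^N.
\]
The corresponding perturbation of $e_\theta/r$ is admissible. Its $\mathcal C^{N-1}$ norm is $O(\eps^{-1/4}\rho\,h^{1-N})$, which tends to zero. From now on, norms are taken over one period in $X$.

Multiply \eqref{eqy} by $ry$ and integrate. The transport and pressure terms vanish. With norms taken for the measure $r\,dXdY$, Lemma \ref{base}, the trace theorem and the two-dimensional inequality $\|y\|_{L^3}^3\lesssim\|y\|^2\|y\|_{H^1}$ give
\[
\tfrac12\tfrac d{ds}\|y\|^2+\|\nabla y\|^2\le(1+\tfrac\delta2)\Sigma\|y\|^2+C\mu\big(\|y\|_{H^1}^2+\|y\|^2\|y\|_{H^1}\big).
\]
As long as $\|y\|\le1$, the last term can be absorbed. Since $\rho e^\sigma\to0$, a continuity argument yields
\begin{equation}\label{upper}
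\sup_{[0,1]}e^{-2\sigma s}\|y\|^2+\int_0^1e^{-2\sigma s}\|\nabla y\|^2ds\lesssim\rho^2.
\end{equation}

\subsection{The adjoint problem}

Let $D=\partial_Y^2-k^2$, and let $\mathcal J=k^2(-D)^{-1}$ with Dirichlet conditions on $(0,H)$. Let $\phi_0=\sin(\pi Y/d)\mathbf 1_{(0,d)}$, and fix $\phi_1\in\mathcal C_c^\infty([0,\infty))$ with $\phi_1\ge\phi_0$ and $\phi_1(0)=0$. We solve backward in time
\begin{equation}\label{adj}
(-\partial_s-D)W=\Sigma\,\mathcal J(g\Xi),\qquad(-\partial_s-D)\Xi=\Sigma W,\qquad W(1)=\Xi(1)=\phi_1,
\end{equation}
with $W=\partial_Y\Xi=0$ on the walls.

\begin{lem}\label{adjoint}
Let $e_H(Y)=e^{-Y}+e^{Y-2H}$. Then
\[
|W|+|\partial_YW|+|\Xi|+|\partial_Y\mathcal J(g\Xi)|\lesssim e^{\sigma(1-s)}e_H,\qquad\Xi(0)\gtrsim e^{(1-3\delta)\Sigma}\phi_0.
\]
\end{lem}

\begin{proof}
The operator $\mathcal J$ preserves positivity and $0\le g\le1$. So \eqref{adj} obeys a comparison principle, and $W,\Xi\ge0$.

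Since $\mathcal Je_H\le(1+\delta)e_H$, the pair $W=\Xi=Ce^{\sigma(1-s)}e_H$ is a supersolution. The bound on $\partial_Y\mathcal J(g\Xi)$ follows from the equation defining $\mathcal J$. The function $\partial_YW$ solves the first equation of \eqref{adj} differentiated in $Y$, with Neumann conditions. It is therefore bounded by a multiple of the same barrier.

Next, let $k_1=k^2+\pi^2/d^2$. We have $D\phi_0\ge-k_1\phi_0$ in the sense of distributions, hence $\mathcal J\phi_0\ge(1-\delta)\phi_0$. For $s\in[\delta,1]$, the pair
\[
W=\Xi=\exp\big(((1-\delta)^2\Sigma-k_1)(1-s)\big)\,\phi_0
\]
is thus a subsolution. On $[0,\delta]$ we drop the right-hand sides of \eqref{adj} and lose at most a factor $e^{-k_1}$. Since $(1-\delta)^3\ge1-3\delta$, the lower bound follows.
\end{proof}

\subsection{End of the proof}

Define
\[
\varphi=\big(W\cos kX,\ \Xi\cos kX,\ k^{-1}\partial_YW\sin kX\big),\qquad\varPi=\Sigma k^{-2}\,\partial_Y\mathcal J(g\Xi)\cos kX.
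\]
By \eqref{adj}, we have $\nabla\cdot\varphi=0$ and
\[
-\partial_s\varphi-\Delta\varphi+\nabla\varPi=\Sigma\,(g\varphi_\theta,\varphi_r,0),
\]
with $\varphi_r=\partial_Y\varphi_\theta=\partial_Y\varphi_3=0$ on the walls.

We compute $\frac d{ds}(y,\varphi)$ for the measure $dXdY$, using \eqref{eqy}. The pressure $q$ disappears. The terms of order $\Sigma$ reduce to
\[
\Sigma\int\big((\varpi-1)y_\theta\varphi_r+(G-g)y_r\varphi_\theta\big).
\]
We have $(y,\nabla\varPi)=h\int\varPi y_r/r$, and the boundary terms are bounded by $C\mu\int_{\{Y=0,H\}}|y||\varphi|$. The remaining terms of \eqref{eqy} are pointwise $O\big(|y||\nabla y|+\mu(|\nabla y|+|y|+|y|^2)\big)$. Lemmas \ref{base} and \ref{adjoint} therefore give
\[
\Big|\frac d{ds}(y,\varphi)\Big|\lesssim\Sigma\,e^{\sigma(1-s)}\big(\mu+\|y\|\big)\|y\|_{H^1}.
\]
By \eqref{upper}, the integral of the right-hand side over $[0,1]$ is at most
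\[
C\Sigma(\mu+\rho e^\sigma)\rho e^\sigma\lesssim\Sigma\,\eps^{1/10}.
\]
On the other hand, Lemma \ref{adjoint} gives
\[
(y(0),\varphi(0))\gtrsim\rho\,e^{(1-3\delta)\Sigma}=\eps^{1/20+4\delta N}=\eps^{7/100}.
\]
Hence $(y(1),\varphi(1))\gtrsim\eps^{7/100}$ for large $n$. The field $\varphi(1)$ is bounded in $L^2$ and has frequency $k$ in $X$, so $\|\partial_X^2y(1)\|\gtrsim\eps^{7/100}$. Returning to the original variables, and using $t_*\le1$ and $h\le\sqrt\eps$, we obtain
\[
\|\partial_3^2u(t_*)\|\gtrsim\frac h{t_*}\,h^{-3/2}\,\eps^{7/100}\ge\eps^{-18/100}.
\]
As $18/100>1/6$, Theorem \ref{unforced} is proved.

\end{document}
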